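# A short proof of Hitchin's theorem on three-forms in six and seven dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hitchin showed that complex threefolds with a holomorphic volume form, and $G_2$-manifolds, are the critical points of a volume functional on closed 3-forms. He also showed, assuming the $\partial\bar\partial$-lemma in dimension six, that the functional is Morse–Bott and that an open set in $H^3(M,\mathbb R)$ is a local moduli space. We give a short proof that treats both dimensions together. It rests on one lemma, which identifies the image of the Hessian. In dimension six this lemma is the $\partial\bar\partial$-lemma in bidegree $(2,2)$, and in dimension seven it is one integration by parts. Nondegeneracy and ellipticity follow formally, and Moser's argument replaces the slice theorem.

## 1. The theorem

Let $n=6$ or $7$. On Euclidean $\mathbb R^n$ put

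$$\varphi=\operatorname{Re}(dz_1\wedge dz_2\wedge dz_3)=e^{135}-e^{146}-e^{236}-e^{245}\qquad(n=6),$$

$$\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}\qquad(n=7).$$

Call a 3-form $\Omega$ on an oriented $n$-dimensional vector space *positive* if it equals $\varphi$ in some oriented basis. Let $\Theta(\Omega)$ be the $(n-3)$-form that equals $*\varphi$ in that basis. The basis also gives a complex structure $I_\Omega$ if $n=6$, and a metric $g_\Omega$ if $n=7$. Section 2 shows that these depend only on $\Omega$.

Let $M$ be a closed, connected, oriented $n$-manifold. Up to a constant factor, Hitchin's functional on positive 3-forms is

$$\Phi(\Omega)=\int_M\operatorname{vol}(\Omega),\qquad \operatorname{vol}(\Omega)=\tfrac3n\,\Omega\wedge\Theta(\Omega).$$

Call a smooth, closed, positive form *critical* if it is a critical point of $\Phi$ on its cohomology class.

**Theorem** (Hitchin [H]).

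**(a)** *A closed positive form $\Omega$ is critical if and only if $d\Theta(\Omega)=0$. For $n=6$, this holds if and only if $I_\Omega$ is integrable and $\Omega$ is the real part of a nowhere vanishing holomorphic 3-form. For $n=7$, it holds if and only if $\Omega$ is parallel for $g_\Omega$, so that the holonomy lies in $G_2$.*

*Now let $\Omega_0$ be critical. If $n=6$, assume:*

$$\text{every real exact }(2,2)\text{-form is } i\partial\bar\partial\psi\text{ for a real }(1,1)\text{-form }\psi.\tag{$\star$}$$

**(b)** *The null space of the Hessian of $\Phi$ at $\Omega_0$, on exact forms, is the tangent space $\{\mathcal L_X\Omega_0\}$ to the diffeomorphism orbit.*

**(c)** *There are a neighbourhood $U$ of $[\Omega_0]$ in $H^3(M,\mathbb R)$ and a smooth family of critical forms $s(u)$, $u\in U$, through $\Omega_0$, with $[s(u)]=u$. Every critical $\Omega$ near $\Omega_0$ satisfies $f^*\Omega=s([\Omega])$ for some $f\in\operatorname{Diff}_0(M)$. The map $\Omega\mapsto[\Omega]$ is a homeomorphism from a neighbourhood of the orbit of $\Omega_0$ in $\{\text{critical forms}\}/\operatorname{Diff}_0(M)$ onto $U$.*

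**(d)** *The Hessian $q$ of $u\mapsto\Phi(s(u))$ is a pseudo-Riemannian metric on $U$. For $n=6$ it is special pseudo-Kähler, with complex signature $(1+h^{1,0},\,h^{2,1}-h^{1,0})$ if $M$ is Kähler. For $n=7$ its signature is $(1+b_1,\,b_3-1-b_1)$, which is $(1,b_3-1)$ if $M$ is irreducible.*

Hitchin assumes the full $\partial\bar\partial$-lemma, which implies $(\star)$. No Kähler metric is assumed, except for the signature count. The six-dimensional signature printed in the arXiv version of [H], $(1,h^{2,1}-1)$, needs correcting: the complex dimension of $U$ is $1+h^{2,1}$, and on a torus the signature is $(4,6)$.

### Earlier proofs

Part (a) in dimension seven contains a theorem of Fernández and Gray [FG]. Part (c) in dimension seven is Joyce's theorem [J, Theorem 10.4.4], announced earlier by Bryant and Harvey. Joyce's proof combines a nonlinear elliptic equation with the Ebin–Palais slice theorem. In dimension six, (c) is a form of the Bogomolov–Tian–Todorov theorem [Ti, To]. Unobstructedness is also known under other weakened $\partial\bar\partial$-hypotheses [Po].

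Hitchin treats the two dimensions separately. In each he constructs a transversal to the orbits and proves injectivity and surjectivity of the linearization by separate arguments. In dimension six he uses a moment map and the Green operators of three different elliptic operators. In dimension seven he commutes the Green operator with the $G_2$ projections. Nordström [N] develops this method further.

Goto [G] gives a unified proof using an elliptic complex, a power series whose obstructions vanish at every order, and a convergence argument. Papayanov [Pa] shortens its formal part using $L_\infty$-algebras. The shortest account of the linear $G_2$ theory that I know is Donaldson's [D, §2]. It is a formal sketch based on the $G_2$ analogues of the Kähler identities.

### What is new

The contribution is the proof, which is simpler in three ways.

1. **One linear lemma suffices.** Lemma 1 computes the image of the Hessian in a few lines, and the kernel follows by symmetry. It needs no moment map, no Kähler-type identities and no commutation of Green operators with projections.
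2. **The symbol of the linearized equation is never analysed.** Its ellipticity is Lemma 1 applied to a flat torus. This also gives the Sobolev estimates, so $(\star)$ is used only for smooth forms.
3. **No slice theorem or analysis on the diffeomorphism group is needed.** We keep the orbit directions as parameters in the implicit function theorem. A single invertible linear operator then shows that the solutions are critical and produces the isotopies between them.

Several ingredients are borrowed. The first variation, the integrability argument for $n=6$, formula (3), and the idea of solving only the equations transverse to the orbit are Hitchin's. The pointwise consequence of diffeomorphism invariance used in Lemma 1 appears in [D, DL]. Isolating a term $f\Theta+\theta\wedge\Omega$ is in the spirit of [J, §10.3], and the torsion endomorphism in Section 3 is standard [K]. The isotopy method is Moser's [M]; see [SV] for its use with holomorphic symplectic forms.

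### Tools

We use Hodge theory, the Banach implicit function theorem, the Newlander–Nirenberg theorem, the $\partial\bar\partial$-lemma on a flat torus, and the pointwise $G_2$ algebra listed in Section 2. We also use two standard elliptic facts [Mo, Chapter 6]. Fix $k=6$, so that $L^2_k\subset C^{2,1/3}$ and $L^2_{k-1}$ is an algebra.

**(E1)** A first-order operator $A$ with injective symbol satisfies $\|w\|_k\le C(\|Aw\|_{k-1}+\|w\|_0)$, and $A^*A$ is elliptic.

**(E2)** Suppose $w_p\in L^2_k$ depends smoothly on a finite-dimensional parameter $p$ and solves an elliptic system $a^{ij}(p,x,w)\partial_i\partial_jw=b(p,x,w,\partial w)$, with $a,b$ smooth. Then $w$ is smooth in $(p,x)$.

Fact (E2) is the Schauder bootstrap, applied to $w$ and its $p$-derivatives. It also covers first-order quasilinear systems with injective symbol, by applying the adjoint of the principal part.

## 2. Linear algebra

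A matrix $a$ acts on forms by $a\cdot\beta=\sum_i e^i\wedge\iota_{ae_i}\beta$, the derivative of pullback.

**Dimension six.** For any 3-form $\Omega$, define an endomorphism $K_\Omega$ by $\iota_v\Omega\wedge\Omega=\iota_{K_\Omega v}\,e^{1\cdots6}$, and put $\lambda(\Omega)=\frac16\operatorname{tr}K_\Omega^2$. Then $K_{g^*\Omega}=(\det g)\,g^{-1}K_\Omega g$. Evaluating on the vectors $\partial/\partial z_j$ gives $K_\varphi=-2I$, where $I$ is the standard complex structure.

An element of $GL^+(6,\mathbb R)$ fixing $\varphi$ therefore commutes with $I$, and so fixes the $(3,0)$-part of $\varphi$. Hence the stabilizer is $SL(3,\mathbb C)$. It also fixes $*\varphi=\operatorname{Im}(dz_1\wedge dz_2\wedge dz_3)$. The orbit has dimension $36-16=20$, so it is open.

Positivity is equivalent to Hitchin's condition $\lambda<0$. Indeed, $\lambda<0$ on the orbit. Conversely, the polynomial identities

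$$K_\Omega^2=\lambda(\Omega)\,1,\qquad \Omega(K_\Omega u,v,w)=\Omega(u,K_\Omega v,w)$$

hold on the open orbit, and hence everywhere. If $\lambda<0$, one of $\pm K_\Omega/\sqrt{-\lambda}$ is a complex structure inducing the given orientation. The second identity says that $\Omega$ has type $(3,0)+(0,3)$. Since $\Omega\neq0$, it is positive.

**Dimension seven.** We use these classical facts about the constant form $\varphi$ [B, §§2–3].

- **(G1)** Its stabilizer is the 14-dimensional group $G_2\subset SO(7)$. Its orbit is therefore open.
- **(G2)** $\mathfrak{so}(7)\cdot\varphi=\{\iota_v{*\varphi}\}$, and $*(\iota_v{*\varphi})=-v^\flat\wedge\varphi$.
- **(G3)** On $\Lambda^2_7=\{\iota_v\varphi\}$ we have $\beta\wedge\varphi=2{*\beta}$. On its orthogonal complement $\Lambda^2_{14}$ we have $\beta\wedge\varphi=-{*\beta}$ and $\beta\wedge*\varphi=0$.

**The derivatives.** In both dimensions $\Theta$ and $\operatorname{vol}$ are thus well defined, smooth and $GL^+$-equivariant. Hitchin's volume forms are also equivariant, so they are constant multiples of $\operatorname{vol}$.

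The forms $\iota_{e_i}\varphi$ are orthogonal, with squared norm $\frac3n|\varphi|^2$. Hence $(a\cdot\varphi)\wedge*\varphi=(\operatorname{tr}a)\operatorname{vol}(\varphi)$, and the right side is $a\cdot\operatorname{vol}(\varphi)$. Since the orbit is open, every 3-form is $\alpha=a\cdot\Omega$ for some $a$. Write $J=J_\Omega$ for the derivative of $\Theta$ at $\Omega$. Equivariance gives

$$D\operatorname{vol}(\alpha)=\alpha\wedge\Theta,\qquad J(a\cdot\Omega)=a\cdot\Theta.\tag{1}$$

Symmetry of the second derivative of $\operatorname{vol}$ gives

$$\alpha\wedge J\beta=\beta\wedge J\alpha.\tag{2}$$

For $n=6$, the form $\alpha+iJ\alpha=a\cdot(\Omega+i\Theta)$ has type $(3,0)+(2,1)$. So $J=-i$ on these types and $J=i$ on their conjugates. In particular $J^2=-1$, and on a complex manifold

$$dJd\psi=2i\,\partial\bar\partial\psi\qquad\text{for }\psi\text{ of type }(1,1).\tag{3}$$

For $n=7$, applying $a$ to $\gamma\wedge*\beta=(\gamma,\beta)\,{*1}$ gives $a\cdot*\beta=*\big((\operatorname{tr}a)\beta-a^{T}\cdot\beta\big)$. By (1),

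$$*J(a\cdot\Omega)=(\operatorname{tr}a)\,\Omega-a^T\cdot\Omega.$$

Thus $*J$ multiplies $a\cdot\Omega$ by $\frac43$, $1$ or $-1$, according as $a$ is scalar, skew, or traceless symmetric. In particular $J$ is invertible, and by (G2)

$$J\alpha+*\alpha\ \in\ \mathbb R\,\Theta\oplus(\Lambda^1\wedge\Omega)\qquad\text{for all }\alpha.\tag{4}$$

## 3. Critical points: proof of (a)

By (1) and Stokes' theorem,

$$D\Phi(d\psi)=\int_M d\psi\wedge\Theta=-\int_M\psi\wedge d\Theta.$$

So $\Omega$ is critical exactly when $d\Theta=0$. Holomorphic 3-forms on a threefold are closed, and so are parallel forms. It remains to derive the geometric structures from $d\Omega=d\Theta=0$.

Let $n=6$ and $\Psi=\Omega+i\Theta$. A $(1,0)$-form $\theta$ satisfies $\theta\wedge\Psi=0$. Hence $d\theta\wedge\Psi=0$, that is, $(d\theta)^{0,2}=0$. By the Newlander–Nirenberg theorem $I_\Omega$ is integrable, and the closed $(3,0)$-form $\Psi$ is holomorphic.

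Let $n=7$. The form $\Omega$ has constant coefficients in a local orthonormal frame, so $\nabla_v\Omega\in\mathfrak{so}(7)\cdot\Omega$. By (G2) there is an endomorphism $A$ with

$$\nabla_v\Omega=\iota_{Av}\Theta,\qquad \nabla_v\Theta=-(Av)^\flat\wedge\Omega.$$

Skew-symmetrizing gives

$$d\Omega=A\cdot\Theta=J(A\cdot\Omega),\qquad d\Theta=-\Big(\sum_i e^i\wedge(Ae_i)^\flat\Big)\wedge\Omega.$$

Since $J$ is invertible, $d\Omega=0$ puts $A$ in $\mathfrak g_2$, so $A$ is skew. By (G3), $d\Theta=0$ makes $A$ symmetric. Hence $A=0$. ∎

## 4. The Hessian: proof of (b)

Fix a Riemannian metric on $M$: any metric if $n=6$, and $g_{\Omega_0}$ if $n=7$. From now on $*$ and the $L^2$ product $\langle\,,\rangle$ refer to this metric. Let $B$ be the space of smooth exact 3-forms, $P$ the Hodge projection onto $B$, and $\mathcal H$ the space of harmonic 3-forms.

The operator $\mathcal DX=\mathcal L_X\Omega_0=d\iota_X\Omega_0$ has symbol

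$$v\mapsto\xi\wedge\iota_v\Omega_0=(v\otimes\xi)\cdot\Omega_0.$$

This is injective for $\xi\ne0$, because elements of $\mathfrak{sl}(3,\mathbb C)$ and $\mathfrak{so}(7)$ have even real rank. Let $R$ be $\mathcal D^*$ followed by the Green operator of $\mathcal D^*\mathcal D$. Then $R$ gains one Sobolev derivative, and $\Pi=\mathcal DR$ is the orthogonal projection onto $T=\operatorname{im}\mathcal D$. With $N=B\cap\ker\mathcal D^*$ we have orthogonal splittings

$$B=T\oplus N,\qquad\{\text{closed 3-forms}\}=\mathcal H\oplus T\oplus N.$$

The projections are bounded in every Sobolev norm. We write $T_l,N_l$ for the closures in $L^2_l$.

The gradient of $\Phi$ along a cohomology class is

$$G(\Omega)=P*^{-1}\Theta(\Omega),$$

and it vanishes exactly when $d\Theta(\Omega)=0$. Flows of vector fields preserve $\Phi$ and its critical set. Therefore

$$\langle G(\Omega),\mathcal L_X\Omega\rangle=0\quad\text{for closed positive }\Omega,\tag{5}$$

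$$DG_\Omega(\mathcal L_X\Omega)=0\quad\text{for critical }\Omega.\tag{6}$$

The Hessian at $\Omega_0$ is represented by $S=DG_{\Omega_0}=P*^{-1}J:B\to B$. It is symmetric by (2) and kills $T$ by (6). Hence $S(B)\subset N$.

**Lemma 1.** $S(B)=N$.

*Proof.* Write $\Omega=\Omega_0$. For any 3-form $\rho$, Stokes' theorem gives $\langle\mathcal DX,\rho\rangle=-\int\iota_X\Omega\wedge d{*\rho}$. So

$$\rho\perp T\quad\Longrightarrow\quad\iota_v\Omega\wedge d{*\rho}=0\ \text{ for every tangent vector }v.\tag{7}$$

Let $\eta\in N$.

*Case $n=6$.* The forms $\iota_v\Omega$ are all the real forms of type $(2,0)+(0,2)$. By (7), $d{*\eta}$ has type $(2,2)$. By $(\star)$ and (3), $d{*\eta}=dJd\psi$ for some $\psi$. Thus $\eta-*^{-1}Jd\psi$ is coclosed, and applying $P$ gives $\eta=S\,d\psi$.

*Case $n=7$.* Put $\rho=\eta+*J\eta$. Then $P\rho=\eta+S\eta\in N$, so $\rho\perp T$. By (4), $*\rho=f\Theta+\theta\wedge\Omega$ for a function $f$ and a 1-form $\theta$. Put

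$$\gamma=d{*\rho}=df\wedge\Theta+d\theta\wedge\Omega.$$

By (7), $*\gamma$ lies in $\Lambda^2_{14}$. So (G3) gives

$$\|\gamma\|^2=\int_M *\gamma\wedge(df\wedge\Theta+d\theta\wedge\Omega)=-\int_M d\theta\wedge\gamma=0,$$

because $\gamma$ is closed. Hence $\rho$ is coclosed, $P\rho=0$, and $\eta=-S\eta$. ∎

Since $S$ is symmetric, its kernel in $B$ is the orthogonal complement of its image $N$. This is $T$, which proves (b). For $n=7$ we have also shown that $S=-1$ on $N$.

**Lemma 2.** *The operator $\alpha\mapsto(d\alpha,\,dJ\alpha,\,\mathcal D^*\alpha)$ has injective symbol, and $S:N_k\to N_k$ is an isomorphism.*

*Proof.* Suppose the symbol at $0\neq\xi\in T_x^*M$ kills $\alpha_0$. Choose a lattice in $T_xM$ on which $\xi$ takes values in $2\pi\mathbb Z$. Give the quotient torus the constant 3-form and metric from $x$. This form is critical, and for $n=6$ the torus satisfies $(\star)$.

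Since $\xi\wedge\alpha_0=0$, we can write $\alpha_0=\xi\wedge\beta_0$. The form

$$\cos\xi(y)\,\alpha_0=d\big(\sin\xi(y)\,\beta_0\big)$$

on the torus is exact, and is killed by $dJ$ and $\mathcal D^*$. By (b) for the torus it vanishes. So $\alpha_0=0$.

For $\nu\in N_k$ we have $d\nu=0$, $\mathcal D^*\nu=0$ and $dJ\nu=d{*S\nu}$. So (E1) gives

$$\|\nu\|_k\le C(\|S\nu\|_k+\|\nu\|_0).$$

By Rellich's lemma, $S(N_k)$ is closed. It contains the dense subspace $S(N)=S(B)=N$, so $S$ is onto. Being symmetric and onto, $S$ is injective. ∎

## 5. The moduli space: proof of (c)

Since $k>n/2$, the map $G$ is smooth on positive forms of class $L^2_k$. Identity (5) extends by continuity to $\Omega$ and $X$ of class $L^2_k$.

We work in an $L^2_k$-neighbourhood of $\Omega_0$, consisting of closed positive forms $\Omega$, on which:

1. $(1-\Pi)DG_\Omega:N_k\to N_k$ is invertible;
2. $C_\Omega:T_{k-1}\to T_{k-1}$, $\ \sigma\mapsto\Pi\mathcal L_{R\sigma}\Omega$, is invertible;
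3. $\alpha\mapsto(d\alpha,dJ_\Omega\alpha,\mathcal D^*\alpha)$ and $X\mapsto\mathcal D^*\mathcal L_X\Omega$ have injective symbols.

These conditions are open. They hold at $\Omega_0$ by Lemma 2, because $C_{\Omega_0}$ is the identity, and because $\mathcal D^*\mathcal D$ is elliptic. By condition 2, for each $\tau\in T_k$ the vector field $X=RC_\Omega^{-1}\tau\in L^2_k$ solves

$$\Pi\mathcal L_X\Omega=\tau.\tag{8}$$

**Existence.** Apply the implicit function theorem to the $N_k$-valued equation $(1-\Pi)G(\Omega)=0$. In a product of small balls in $\mathcal H\oplus T_k\oplus N_k$, its solutions are exactly

$$\Omega(h,\tau)=\Omega_0+h+\tau+\nu(h,\tau),$$

where $\nu$ is a smooth $N_k$-valued map with $\nu(0,0)=0$.

Every such solution satisfies $G(\Omega)=0$. Indeed $G(\Omega)\in T_k$, so by (8) there is an $X$ with $\Pi\mathcal L_X\Omega=G(\Omega)$. Then (5) gives

$$\|G(\Omega)\|^2=\langle G(\Omega),\mathcal L_X\Omega\rangle=0.$$

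**Smoothness.** Let $\tau$ be smooth. The forms $\Omega=\Omega(h,t\tau)$ satisfy

$$d\Omega=0,\qquad d\Theta(\Omega)=0,\qquad\mathcal D^*(\Omega-\Omega_0)=t\,\mathcal D^*\tau.$$

By condition 3 and (E2), they are smooth in $(h,t,x)$. In particular,

$$s([\Omega_0+h])=\Omega(h,0)$$

defines a smooth family of critical forms over a ball $U\subset H^3(M,\mathbb R)$, with $[s(u)]=u$.

**Uniqueness.** A smooth critical form in our product neighbourhood equals $\Omega(h,\tau)$, where $\tau=\Pi(\Omega-\Omega_0)$ is smooth. Join it to $\Omega(h,0)$ by the path of critical forms

$$\omega_t=\Omega(h,t\tau),\qquad 0\le t\le1.$$

Let $X_t=RC_{\omega_t}^{-1}\tau$, so that $\Pi\mathcal L_{X_t}\omega_t=\tau$. Then $\mathcal D^*\mathcal L_{X_t}\omega_t=\mathcal D^*\tau$, so $X_t$ is smooth in $(t,x)$ by condition 3 and (E2).

The form $\dot\omega_t-\mathcal L_{X_t}\omega_t$ is exact and is killed by $\Pi$, so it lies in $N$. It is also killed by $DG_{\omega_t}$, by (6) and because $G(\omega_t)=0$ for all $t$. By condition 1 it is zero.

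If $f_t$ is the flow of $-X_t$, then $f_t^*\omega_t$ is constant. Therefore

$$f_1^*\,\Omega(h,\tau)=\Omega(h,0).$$

Finally, the smooth critical forms in the product neighbourhood have open image in the quotient by $\operatorname{Diff}_0(M)$. On that image, the continuous map $\Omega\mapsto[\Omega]$ has a continuous inverse induced by $s$. ∎

## 6. The metric: proof of (d)

Put $c(u)=[\Theta(s(u))]$ and $j=Dc$. Write $a\cup b$ for the cup product evaluated on $M$. By (1), the derivative of $\Phi\circ s$ in the direction $a$ is $a\cup c$. Hence

$$q(a,b)=a\cup jb.$$

At $\Omega=s(u)$, let $Z=\{\alpha: d\alpha=dJ\alpha=0\}$. Each class $a$ has the representative $\alpha_a=Ds(a)\in Z$, and $ja=[J\alpha_a]$. For any $\alpha\in Z$, equation (2) and the symmetry of $q$ give

$$a\cup[J\alpha]=\int_M\alpha\wedge J\alpha_a=q([\alpha],a)=a\cup j[\alpha].$$

By Poincaré duality,

$$j[\alpha]=[J\alpha]\qquad\text{for all }\alpha\in Z.\tag{9}$$

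**Dimension six.** Since $J^2=-1$, the map $J$ preserves $Z$, and (9) gives $j^2=-1$. So $q$ is nondegenerate, and it is Hermitian for $\mathcal I=-j$.

The embedding $u\mapsto u+ic(u)$ of $U$ in $H^3(M,\mathbb C)$ has differential $a\mapsto a+ija$. This carries $\mathcal I$ to multiplication by $i$. The image is therefore a complex submanifold, and $\mathcal I$ is integrable.

Up to sign, the Kähler form is the cup product, which is parallel for the flat connection $D$ on $U$. Also $d_D\mathcal I=-d_D^2c=0$. These are the defining properties of a special pseudo-Kähler structure [F].

The map $\alpha\mapsto\chi=\alpha+iJ\alpha$ identifies $Z$ with the closed forms of type $(3,0)+(2,1)$, and

$$q([\alpha],[\alpha])=\frac i2\int_M\chi\wedge\bar\chi.$$

This formula describes $q$ whether or not $M$ is Kähler. If $M$ has a Kähler class $\kappa$, the Hodge–Riemann relations say that this form is positive on $H^{3,0}\oplus\kappa H^{1,0}$ and negative on its orthogonal complement, the primitive part of $H^{2,1}$. This gives the stated signature.

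**Dimension seven.** Use the metric $g_\Omega$. We need Chern's theorem that the Hodge Laplacian of a torsion-free $G_2$-structure commutes with $G_2$-equivariant maps between bundles of forms [J, §3.5].

It shows that $*J$ preserves harmonic forms, so these lie in $Z$. On them, $q(\alpha,\beta)=\langle\alpha,*J\beta\rangle$ by (9). The eigenbundles of $*J$ for $\frac43$ and $1$ are $\mathbb R\Omega$ and a copy of $T^*M$. Their harmonic sections form spaces of dimension $1$ and $b_1$. The only other eigenvalue is $-1$, which gives the stated signature.

Finally, $G_2$-metrics are Ricci-flat, so harmonic 1-forms are parallel by Bochner's theorem. Hence $b_1=0$ if $M$ is irreducible. ∎

**Corollary** (unobstructedness, as in [H]). *If $n=6$ and the full $\partial\bar\partial$-lemma holds, every first-order deformation of the complex structure is tangent to the family $I_{s(u)}$.*

*Proof.* Contraction with $\Psi=\Omega_0+i\Theta(\Omega_0)$ identifies first-order deformations with Dolbeault classes of type $(2,1)$. Under this identification, the Kodaira–Spencer class of a family $\Psi_t$ is, up to sign, the class of $\dot\Psi^{2,1}$.

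By the $\partial\bar\partial$-lemma, each Dolbeault class has a closed representative $\chi$. Then $\operatorname{Re}\chi\in Z$. Put $a=[\operatorname{Re}\chi]$. By (b), $\alpha_a=\operatorname{Re}\chi+\mathcal L_X\Omega_0$ for some $X$. In the direction $a$ we therefore have $\dot\Psi=\chi+d\iota_X\Psi$, whose $(2,1)$-part is $\chi+\bar\partial\iota_X\Psi$. ∎
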